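\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz,float}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large \bf Lower bounds for the smallest Stanley--Wilf limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.}
The Stanley--Wilf limit $L(\sigma)$ is the exponential growth rate of the number of permutations avoiding a pattern $\sigma$. The smallest limit of a pattern of length $k$ has order $k^2$, and it is an open problem to find the constant. The monotone pattern shows that the constant is at most $1$, and Valtr showed that it is at least $e^{-3}=0.0497\ldots$. In this paper, we nearly double Valtr's bound. By counting only tight occurrences, we first show that a random permutation of length $0.192k^2$ avoids any given pattern of length $k$ with high probability. We then construct two large families of permutations in which a part of every occurrence is confined to a short random subpermutation. As applications, we prove that
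\begin{itemize}
\item $L(\sigma)>0.096k^2$ for every pattern $\sigma$ of large length $k$;
\item $L(\sigma)>0.192k^2$ if, in addition, $\sigma$ begins or ends with its smallest or largest entry;
\item $L(\sigma)>0.282(k-1)^2$ for every $k\geq 2$ and every pattern of length $k$ that begins with $1$ and ends with $k$.
\end{itemize}
These results narrow the gap, but they do not determine the constant.

\section{Introduction}

A basic question in the study of pattern avoidance is how strongly a single forbidden pattern can restrict a permutation. This paper is concerned with lower bounds that hold for all patterns of a given length.

We begin with the definitions needed to state the problem. Let $\mathcal{S}_n$ be the set of permutations $\pi=\pi_1\pi_2\cdots\pi_n$ of $\{1,2,\ldots,n\}$. The {\em pattern} of a sequence of $k$ distinct numbers is the element of $\mathcal{S}_k$ whose entries are in the same relative order. A subsequence of $\pi$ with pattern $\sigma$ is an {\em occurrence} of $\sigma$. The permutation $\pi$ {\em contains} $\sigma$ if it has such a subsequence, and {\em avoids} $\sigma$ otherwise. For example, $35142$ contains $231$ and avoids $123$. We write $\mathcal{S}_n(\sigma)$ for the set of permutations in $\mathcal{S}_n$ that avoid $\sigma$. The {\em direct sum} $\alpha\oplus\beta$ is obtained by writing $\beta$ after $\alpha$ and adding the length of $\alpha$ to each entry of $\beta$.

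Let $\sigma$ have length at least $2$. Arratia \cite{Arratia} observed that the sequence $|\mathcal{S}_n(\sigma)|$ is supermultiplicative, and Marcus and Tardos \cite{MT} proved that it grows at most exponentially. Hence the {\em Stanley--Wilf limit}
\begin{equation}\label{eq:sup}
L(\sigma)=\lim_{n\to\infty}|\mathcal{S}_n(\sigma)|^{1/n}=\sup_{n\geq 1}|\mathcal{S}_n(\sigma)|^{1/n}
\end{equation}
exists and is finite.

The large values of $L(\sigma)$ have received much attention. Fox \cite{Fox} showed that $L(\sigma)$ is typically exponential in a power of the length $k$ of $\sigma$. Recently, Geneson \cite{Geneson} proved that the maximum over $\mathcal{S}_k$ is $\exp(k^{1/2+o(1)})$. We consider the other extreme, namely
$$\ell_k=\min_{\sigma\in\mathcal{S}_k}L(\sigma).$$
Regev \cite{Regev} proved that $L(12\cdots k)=(k-1)^2$, and B\'ona \cite{Bona2005} found patterns with the slightly smaller limit $(k-4+\sqrt{8})^2$. B\'ona also showed that layered patterns have limit at least $(k-1)^2$, and he has recently obtained strict versions of this inequality \cite{Bona2026}. For arbitrary patterns, the classical lower bound is due to Valtr and was published by Kaiser and Klazar \cite{KK}. It gives
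\begin{equation}\label{eq:known}
(e^{-3}-o(1))k^2\leq \ell_k\leq (k-1)^2.
\end{equation}

Valtr's argument has two steps. By a first moment estimate, most permutations of length $n=(e^{-2}-o(1))k^2$ avoid $\sigma$. Then (\ref{eq:sup}) shows that $L(\sigma)$ is at least about $(n!)^{1/n}$, which is about $n/e$. We improve both steps. Throughout the paper, we set
$$c=\frac{(\ln 4)^2}{10}=0.19218\ldots.$$
Our first main result gives a bound in terms of the position of the largest entry.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an integer $k_0$ with the following property. If $k\geq k_0$, $\sigma\in\mathcal{S}_k$ and $\sigma_j=k$, then
$$L(\sigma)\geq (c-\varepsilon)\big((j-1)^2+(k-j)^2\big).$$
\end{theorem}

Note that $(j-1)^2+(k-j)^2\geq (k-1)^2/2$, and that $L(\sigma)$ is unchanged by reversal and complementation. We therefore obtain the following improvement of (\ref{eq:known}).

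\begin{corollary}\label{cor:main}
As $k\to\infty$, we have
$$\ell_k\geq\left(\frac{(\ln 2)^2}{5}-o(1)\right)k^2,\qquad\text{where}\quad \frac{(\ln 2)^2}{5}=0.09609\ldots.$$
Moreover, $L(\sigma)\geq (c-o(1))k^2$ uniformly over all $\sigma\in\mathcal{S}_k$ that begin or end with $1$ or $k$.
\end{corollary}

Our second main result concerns patterns that begin with their minimum and end with their maximum. Here the constant is larger, and no error term is needed.

\begin{theorem}\label{thm:two}
Let $k\geq 2$, and let $\sigma\in\mathcal{S}_k$ satisfy $\sigma_1=1$ and $\sigma_k=k$. Then
$$L(\sigma)\geq \frac{4c}{e}(k-1)^2,\qquad\text{where}\quad \frac{4c}{e}=0.28279\ldots.$$
\end{theorem}

Let $P_n(\sigma)$ denote the probability that a uniformly random element of $\mathcal{S}_n$ contains $\sigma$. Both theorems rest on the following estimate.

\begin{theorem}\label{thm:random}
For all $n>k\geq 1$ and all $\sigma\in\mathcal{S}_k$, we have
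$$P_n(\sigma)\leq \frac{8}{5}\left(\frac{n}{4(n-k)}\right)^{k}\exp\sqrt{10(n-k)}.$$
\end{theorem}

For any fixed positive $c'<c$, this bound is exponentially small in $k$ when $n=\lfloor c'k^2\rfloor$. The plain first moment estimate requires $c'<e^{-2}=0.135\ldots$. No estimate valid for all patterns can go beyond $1/4$, because the longest increasing subsequence of a random permutation of length $n$ has length about $2\sqrt{n}$ \cite{LS,VK}.

We remark that counting only extremal occurrences is a familiar way to sharpen a first moment bound. It was used for common subsequences by Chv\'atal and Sankoff \cite{CS}. A related redundancy among occurrences underlies the superpattern bound of Chroman, Kwan and Singhal \cite{CKS}.

We emphasize that our results do not settle the asymptotic behaviour of $\ell_k$. A factor of about $10.4$ remains between Corollary \ref{cor:main} and the upper bound in (\ref{eq:known}), and we do not know whether $\ell_k/k^2$ tends to $1$.

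Section \ref{sec:2} introduces tight occurrences and proves Theorem \ref{thm:random}. In Section \ref{sec:3}, we construct two families of permutations and use them to prove Theorems \ref{thm:main} and \ref{thm:two}.

\section{Occurrences in a random permutation}\label{sec:2}

In this section we prove Theorem \ref{thm:random}. It is convenient to view a permutation as a set of points. A finite set $X\subset(0,1)^2$ with distinct abscissas and distinct ordinates determines a permutation, namely the pattern of its ordinates read from left to right. A set of $n$ independent uniform points determines a uniformly random element of $\mathcal{S}_n$.

Suppose that the points $z_1,z_2,\ldots,z_k$ of $X$, listed from left to right, form an occurrence of $\sigma\in\mathcal{S}_k$. Let $x_1<\cdots<x_k$ be their abscissas and let $y_1<\cdots<y_k$ be their ordinates, so that $z_i=(x_i,y_{\sigma_i})$. Set $x_0=y_0=0$ and $y_{k+1}=1$. For $1\leq i\leq k$, define the open rectangle
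$$R_i=(x_{i-1},x_i)\times(y_{\sigma_i-1},y_{\sigma_i+1}).$$
These rectangles are pairwise disjoint, since their projections to the horizontal axis are disjoint. We call the occurrence {\em tight} if none of them contains a point of $X$. See Figure \ref{fig:tight} for an example.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[font=\small,scale=0.42,line width=0.7pt]
\fill[gray!30] (0,2) rectangle (2,6);
\fill[gray!30] (2,6) rectangle (4,10);
\fill[gray!30] (4,0) rectangle (6.5,4);
\fill[gray!30] (6.5,4) rectangle (8.5,8);
\foreach \x in {2,4,6.5,8.5} \draw[dotted] (\x,0)--(\x,10);
\foreach \y in {2,4,6,8} \draw[dotted] (0,\y)--(10,\y);
\draw (0,0) rectangle (10,10);
\foreach \x/\y in {2/4,4/8,6.5/2,8.5/6} \filldraw (\x,\y) circle (5pt);
\node at (1,5) {$R_1$};
\node at (3,9) {$R_2$};
\node at (5.25,3) {$R_3$};
\node at (7.5,7) {$R_4$};
\end{tikzpicture}
\end{center}
\caption{An occurrence of $2413$. It is tight if the shaded rectangles are empty.}\label{fig:tight}
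\end{figure}

\begin{lemma}\label{lem:tight}
If $X$ contains an occurrence of $\sigma$, then it contains a tight occurrence of $\sigma$.
\end{lemma}

\pf
Choose an occurrence for which $x_1+x_2+\cdots+x_k$ is smallest. Suppose that a point $z\in X$ lies in $R_i$. Then $z$ compares with each $z_j$, $j\neq i$, in the same way as $z_i$ does, in both coordinates. Replacing $z_i$ by $z$ gives an occurrence of $\sigma$ with a smaller sum of abscissas, a contradiction.
\qed

The expected number of tight occurrences will be bounded by the integral
$$J_k=\int_{[0,\infty)^k}e^{-(h_1+\cdots+h_k)}\prod_{j=1}^{k-1}\frac{1}{1+\frac25(h_j+h_{j+1})}\,dh_1\cdots dh_k,$$
which does not depend on the pattern.

\begin{lemma}\label{lem:integral}
For every $k\geq 1$, we have $J_k\leq (5/8)^{k-1}$.
\end{lemma}

\pf
Let $K$ be the integral operator on $L^2(0,\infty)$ with kernel
$$K(h,h')=\frac{e^{-(h+h')/2}}{1+\frac25(h+h')},$$
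and let $\varphi(h)=e^{-h/2}$. Then $\|\varphi\|=1$ and $J_k=\langle\varphi,K^{k-1}\varphi\rangle$. Hence it suffices to show that $\|K\|\leq 5/8$.

The operator norm is at most the Hilbert--Schmidt norm. Substituting $s=h+h'$ gives
$$\|K\|^2\leq\int_0^\infty\!\!\int_0^\infty K(h,h')^2\,dh\,dh'=\frac{25}{4}\int_0^\infty\frac{se^{-s}}{(s+\frac52)^2}\,ds.$$
Put
$$F=\int_0^\infty\frac{e^{-s}}{s+\frac52}\,ds=e^{5/2}E_1(5/2),$$
where $E_1$ is the exponential integral. Integration by parts gives $\int_0^\infty e^{-s}(s+\frac52)^{-2}\,ds=\frac25-F$. Writing $s=(s+\frac52)-\frac52$ in the numerator above, we obtain
$$\|K\|^2\leq\frac{25}{4}\left(\frac72F-1\right).$$

It remains to estimate $F$. We use the expansion
$$E_1(x)=-\gamma-\ln x+\sum_{j\geq 1}\frac{(-1)^{j+1}x^j}{j\cdot j!},$$
where $\gamma$ is Euler's constant. At $x=5/2$ the terms of the series alternate in sign and decrease in absolute value. The sum is therefore less than the sum of its first thirteen terms, which is less than $1.518422$. Since $\gamma+\ln(5/2)>1.493506$, we have $E_1(5/2)<0.024916$. Since $e^{5/2}<12.1825$, it follows that
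$$F<0.30354<\frac{17}{56}.$$
Consequently $\|K\|^2<\frac{25}{4}\cdot\frac{1}{16}=(5/8)^2$, as required.
\qed

We can now estimate $P_n(\sigma)$.

\noindent{\bf Proof of Theorem \ref{thm:random}.}
Let $X$ consist of $n$ independent uniform points of the unit square, and put $m=n-k$. By Lemma \ref{lem:tight}, $P_n(\sigma)$ is at most the expected number of tight occurrences of $\sigma$ in $X$.

We describe an occurrence by its gaps. For $1\leq j\leq k$, let $h_j=y_j-y_{j-1}$, and let $g_j=x_i-x_{i-1}$, where $i$ is determined by $\sigma_i=j$. The change of variables from the coordinates to the gaps preserves volume. The gaps range over the region
$$\Delta=\Big\{(g,h)\in[0,\infty)^{2k}\ :\ \sum_{j=1}^k g_j\leq 1,\ \sum_{j=1}^k h_j\leq 1\Big\}.$$
If $\sigma_i=j<k$, then $R_i$ has area $g_j(h_j+h_{j+1})$. Thus the union of the rectangles has area at least
$$Q(g,h)=\sum_{j=1}^{k-1}g_j(h_j+h_{j+1}).$$
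Given the $k$ points of an occurrence, the other $m$ points miss this union with probability at most $e^{-mQ(g,h)}$. There are at most $n^k$ ways to select $z_1,\ldots,z_k$ from the sample. Hence
$$P_n(\sigma)\leq n^k\int_\Delta e^{-mQ(g,h)}\,dg\,dh.$$

Let $\lambda=\sqrt{5m/2}$. On $\Delta$ we have $\exp\big(\lambda(2-\sum g_j-\sum h_j)\big)\geq 1$. Insert this factor, extend the integral to $[0,\infty)^{2k}$, and replace $(g,h)$ by $(g/\lambda,h/\lambda)$. Since $m/\lambda^2=2/5$, we get
$$P_n(\sigma)\leq\left(\frac{n}{\lambda^2}\right)^ke^{2\lambda}\int_{[0,\infty)^{2k}}\exp\Big(-\sum_{j=1}^kg_j-\sum_{j=1}^kh_j-\frac25Q(g,h)\Big)\,dg\,dh.$$
For $j<k$, integration over $g_j$ produces the factor $1/(1+\frac25(h_j+h_{j+1}))$, while integration over $g_k$ produces the factor $1$. So the last integral equals $J_k$. By Lemma \ref{lem:integral},
$$P_n(\sigma)\leq\left(\frac{2n}{5m}\right)^ke^{\sqrt{10m}}\left(\frac58\right)^{k-1}=\frac85\left(\frac{n}{4m}\right)^ke^{\sqrt{10m}}.$$
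This completes the proof.
\qed

For $0<\eta<1$, define
$$w_\eta(k)=\big\lfloor(1-\eta)^2ck^2\big\rfloor.$$
The next section uses Theorem \ref{thm:random} in the following form.

\begin{corollary}\label{cor:random}
Fix $0<\eta<1$. For all sufficiently large $k$, all $\sigma\in\mathcal{S}_k$ and all $n\leq w_\eta(k)$, we have $P_n(\sigma)\leq 2^{-\eta k}$.
\end{corollary}

\pf
The first $n$ entries of a uniformly random element of $\mathcal{S}_{n+1}$ have a uniformly random pattern. Hence $P_n(\sigma)$ is nondecreasing in $n$, and we may assume that $n=w_\eta(k)$. Then
$$\sqrt{10(n-k)}\leq(1-\eta)k\ln 4\qquad\text{and}\qquad\left(\frac{n}{n-k}\right)^k\leq\exp\frac{k^2}{n-k}.$$
The last expression is bounded as $k\to\infty$. Theorem \ref{thm:random} now gives $P_n(\sigma)=O(4^{-\eta k})$ uniformly in $\sigma$, and the corollary follows.
\qed

\section{Two families of permutations}\label{sec:3}

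Applying (\ref{eq:sup}) directly to Corollary \ref{cor:random} loses a factor $e$. In this section we reduce this loss by passing to much longer permutations. They are chosen so that every occurrence of $\sigma$ forces a large part of $\sigma$ into one of polynomially many short random subpermutations.

\subsection{Inserting the maximum near either end}

A {\em site} of a permutation is a gap between two adjacent entries, or the gap at either end. Every permutation of length $n+1$ arises in exactly one way by inserting $n+1$ into a site of a permutation of length $n$.

Let $p,q\geq 0$ be integers with $w=p+q\geq 1$. In a permutation of length at least $w$, a {\em left site} is a site with fewer than $p$ entries to its left, and a {\em right site} is a site with fewer than $q$ entries to its right. A right site has at least $p+1$ entries to its left, and a left site has at least $q+1$ entries to its right. In particular, no site is of both kinds.

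Define $\mathcal{V}_0(p,q)=\mathcal{S}_w$. For $t\geq 0$, let $\mathcal{V}_{t+1}(p,q)$ be the set of permutations obtained by inserting a new maximum into a left or right site of an element of $\mathcal{V}_t(p,q)$. For example, when $p=2$ and $q=1$, the permutation $213$ gives rise to $4213$, $2413$ and $2134$. Each permutation has exactly $w$ admissible sites, so
\begin{equation}\label{eq:count}
|\mathcal{V}_t(p,q)|=w!\,w^t.
\end{equation}

We generate a random sequence $\pi^0,\pi^1,\pi^2,\ldots$ as follows. The permutation $\pi^0$ is uniform in $\mathcal{S}_w$. At each step we choose one of the $w$ admissible sites uniformly, independently of the past, and insert a new maximum there. Then $\pi^t$ is uniform in $\mathcal{V}_t(p,q)$.

\begin{lemma}\label{lem:window}
For every $t\geq 0$, the pattern of the first $p$ entries of $\pi^t$ is uniform in $\mathcal{S}_p$, and the pattern of the last $q$ entries of $\pi^t$ is uniform in $\mathcal{S}_q$.
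\end{lemma}

\pf
By symmetry, it suffices to prove the first assertion, and we may assume that $p\geq 1$. We use induction on $t$. The case $t=0$ is clear.

Condition on the kind of site used to pass from $\pi^t$ to $\pi^{t+1}$. This does not change the distribution of $\pi^t$. If a right site is used, then the first $p$ entries are unchanged. If a left site is used, then the first $p$ entries of $\pi^{t+1}$ consist of the first $p-1$ entries of $\pi^t$ together with the new maximum. By the induction hypothesis, the pattern of these $p-1$ entries is uniform in $\mathcal{S}_{p-1}$. The maximum is placed among them in one of $p$ equally likely positions, independently of their pattern. Hence the resulting pattern is uniform in $\mathcal{S}_p$.
\qed

\begin{lemma}\label{lem:transfer}
Let $\sigma\in\mathcal{S}_k$ with $\sigma_j=k$. Let $\alpha$ be the pattern of $\sigma_1\cdots\sigma_{j-1}$, and let $\beta$ be the pattern of $\sigma_{j+1}\cdots\sigma_k$. Then for every $N\geq 0$,
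$$|\mathcal{S}_{w+N}(\sigma)|\geq w!\,w^N\left(1-P_w(\sigma)-N\,\frac{pP_p(\alpha)+qP_q(\beta)}{w}\right).$$
\end{lemma}

\pf
Suppose that $\pi^N$ contains $\sigma$, and consider the largest entry of an occurrence. There are three cases.

\noindent{\bf Case 1.} This entry belongs to $\pi^0$.\\
Then the whole occurrence lies in $\pi^0$. The probability that $\pi^0$ contains $\sigma$ is $P_w(\sigma)$.

\noindent{\bf Case 2.} This entry was inserted into a left site of $\pi^t$, where $0\leq t<N$.\\
The other entries of the occurrence are smaller, so they already belong to $\pi^t$. The first $j-1$ of them lie to the left of the chosen site. Hence the first $p$ entries of $\pi^t$ contain $\alpha$. By Lemma \ref{lem:window}, the probability that these entries contain $\alpha$ and that a left site is chosen at this step is $\frac pwP_p(\alpha)$.

\noindent{\bf Case 3.} This entry was inserted into a right site of $\pi^t$, where $0\leq t<N$.\\
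In the same way, the last $q$ entries of $\pi^t$ contain $\beta$. The corresponding probability is $\frac qwP_q(\beta)$.

Summing over the three cases and over $t$, we find that $\pi^N$ contains $\sigma$ with probability at most $P_w(\sigma)+N(pP_p(\alpha)+qP_q(\beta))/w$. The lemma now follows from (\ref{eq:count}).
\qed

\noindent{\bf Proof of Theorem \ref{thm:main}.}
We may assume that $\varepsilon<c$. Choose $0<\eta<1$ such that $(1-\eta)^2c>c-\varepsilon/2$. Put $a=j-1$ and $b=k-j$, and set
$$p=\begin{cases}w_\eta(a)&\text{if }a\geq\sqrt{k},\\0&\text{otherwise,}\end{cases}
\qquad
q=\begin{cases}w_\eta(b)&\text{if }b\geq\sqrt{k},\\0&\text{otherwise.}\end{cases}$$
All estimates below are uniform in $\sigma$. Since $a^2+b^2\leq k^2$, the number $w=p+q$ satisfies
\begin{equation}\label{eq:w}
(1-\eta)^2c(a^2+b^2)-O(k)\leq w\leq w_\eta(k).
\end{equation}
In particular, $w\geq 1$ for large $k$, because $a^2+b^2\geq(k-1)^2/2$.

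Take $N=k^3$. By Corollary \ref{cor:random}, for large $k$ we have
$$P_w(\sigma)+N\,\frac{pP_p(\alpha)+qP_q(\beta)}{w}\leq 2^{-\eta k}+k^3\,2^{-\eta\sqrt{k}}\leq\frac12.$$
Lemma \ref{lem:transfer} and the inequality $w!\geq(w/e)^w$ then give
$$|\mathcal{S}_{w+N}(\sigma)|\geq\tfrac12\,e^{-w}\,w^{w+N}.$$
Since $w\leq k^2$, it follows from (\ref{eq:sup}) that
$$L(\sigma)\geq 2^{-1/N}e^{-w/N}\,w=\big(1-O(1/k)\big)\,w.$$
Combining this with (\ref{eq:w}) and $a^2+b^2\geq(k-1)^2/2$, we obtain $L(\sigma)\geq(c-\varepsilon)(a^2+b^2)$ for all sufficiently large $k$.
\qed

\subsection{Random points in a band}

We now turn to Theorem \ref{thm:two}. An occurrence of $1\oplus\tau\oplus 1$ lies in the rectangle spanned by its first and last points. We shall choose the points of a permutation near a decreasing line, so that all such rectangles are small. This gives the following asymptotic form of the theorem.

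\begin{lemma}\label{lem:band}
As $m\to\infty$, we have
$$L(1\oplus\tau\oplus 1)\geq\left(\frac{4c}{e}-o(1)\right)m^2$$
uniformly over all $\tau\in\mathcal{S}_m$.
\end{lemma}

\pf
Fix $0<\eta<1$, and put $\sigma=1\oplus\tau\oplus 1$, $w=w_\eta(m)$ and $\delta=1/m$. The band
$$B=\{(x,y)\in(0,1)^2\ :\ |x+y-1|\leq\delta\}$$
has area $|B|=\delta(2-\delta)$. Let $X$ consist of
$$n=\left\lfloor\frac{(1-\eta)(2-\delta)w}{\delta}\right\rfloor$$
independent uniform points of $B$. Note that $n=O(m^3)$.

\noindent{\bf Claim.} For large $m$, the set $X$ avoids $\sigma$ with probability at least $1/2$.

Condition on two of the sample points, say $z$ and $z'$, and suppose that $z'$ lies above and to the right of $z$. Let $R$ be the open rectangle with opposite corners $z$ and $z'$. On $R$, the function $x+y$ lies between its values at $z$ and at $z'$. Hence $R\subseteq B$, and the width and height of $R$ add up to at most $2\delta$. It follows that $R$ has area at most $\delta^2$.

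The number of sample points in $R$ is therefore binomial, with mean at most $n\delta^2/|B|\leq(1-\eta)w$. By the Chernoff bound, it exceeds $w$ with probability at most $e^{-\eta^2w/2}$. Given their number, the points in $R$ are independent and uniform in $R$, so their pattern is uniformly random. If there are at most $w$ of them, then Corollary \ref{cor:random} shows that they contain $\tau$ with probability at most $2^{-\eta m}$.

An occurrence of $\sigma$ consists of such a pair $z,z'$ and an occurrence of $\tau$ in $R$. Thus $X$ contains $\sigma$ with probability at most
$$n^2\big(e^{-\eta^2w/2}+2^{-\eta m}\big),$$
which tends to $0$. The claim is proved.

The joint density of the $n$ points is at most $|B|^{-n}$ times the density of $n$ independent uniform points of the unit square. Hence $X$ determines any given permutation with probability at most $|B|^{-n}/n!$. By the claim,
$$|\mathcal{S}_n(\sigma)|\geq\tfrac12\,n!\,|B|^n.$$
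Using (\ref{eq:sup}) and $n!\geq(n/e)^n$, we obtain
$$L(\sigma)\geq 2^{-1/n}\,\frac{n\,\delta(2-\delta)}{e}=\left(\frac{4c(1-\eta)^3}{e}-o(1)\right)m^2.$$
Since $\eta$ can be taken arbitrarily small, the proof is complete.
\qed

To remove the error term, we need the following inequality of Claesson, Jel\'inek and Steingr\'imsson. It is a special case of their bound for merges of permutations.

\begin{lemma}[\cite{CJS}]\label{lem:CJS}
For any nonempty permutations $\alpha$ and $\beta$, we have
$$\sqrt{L(\alpha\oplus 1\oplus\beta)}\leq\sqrt{L(\alpha\oplus 1)}+\sqrt{L(1\oplus\beta)}.$$
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm:two}.}
Write $\sigma=1\oplus\rho$, where $\rho$ has length $k-1$ and ends with its largest entry. For $r\geq 1$, define
$$\sigma^{(r)}=1\oplus\underbrace{\rho\oplus\rho\oplus\cdots\oplus\rho}_{r}.$$
This pattern has length $r(k-1)+1$. It begins with its smallest entry and ends with its largest entry. So we may write $\sigma^{(r)}=\alpha\oplus 1$ with $\alpha$ nonempty, and then $\sigma^{(r+1)}=\alpha\oplus 1\oplus\rho$. Lemma \ref{lem:CJS} gives
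$$\sqrt{L(\sigma^{(r+1)})}\leq\sqrt{L(\sigma^{(r)})}+\sqrt{L(\sigma)}.$$
By induction, $L(\sigma^{(r)})\leq r^2L(\sigma)$ for all $r\geq 1$. On the other hand, Lemma \ref{lem:band} shows that
$$L(\sigma^{(r)})\geq\left(\frac{4c}{e}-o(1)\right)\big(r(k-1)-1\big)^2$$
as $r\to\infty$. Dividing by $r^2$ and letting $r\to\infty$, we conclude that $L(\sigma)\geq\frac{4c}{e}(k-1)^2$.
\qed

\end{document}
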